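# Uniformly accurate exponential integrator schemes of every order preserving positivity and entropy dissipation for the stiff BGK equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Positivity and the H-theorem are two basic features of the Bhatnagar–Gross–Krook (BGK) equation. The known asymptotic-preserving schemes that retain them are at most third-order accurate, and error bounds uniform in the Knudsen number are known mainly for linear models. We construct one-step linear schemes of arbitrary order for the nonlinear BGK equation with unbounded velocities. They couple an exponential integrator with positive weights to a single, explicitly computed scalar factor. For every time step size and every Knudsen number, the schemes preserve positivity, conserve mass, momentum and energy, and dissipate the original entropy. We also prove high-order temporal error estimates with constants independent of the Knudsen number. The smooth initial data need not be small or close to a Maxwellian, and the initial layer need not be resolved.

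## 1. Introduction

The BGK equation, proposed in [1] as a relaxation model for rarefied gases, reads

$$
\partial_t f+v\cdot\nabla_x f=\frac1\varepsilon\big(M[U]-f\big),\qquad U=\langle mf\rangle,\qquad f(0)=f^0. \tag{1.1}
$$

Here $x\in\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $v\in\mathbb R^d$, $d\le3$, and $\varepsilon\in(0,1]$ is the Knudsen number. We write $\langle h\rangle=\int h\,dv$ and $m=(1,v,|v|^2/2)$, and $M[U]$ is the Maxwellian with moments $U$. The solution stays nonnegative and conserves $\int U\,dx$. It also obeys the *H-theorem*: the entropy

$$
H(f)=\iint\Phi(f)\,dx\,dv,\qquad \Phi(y)=y\log y-y,
$$

does not increase in time. As $\varepsilon\to0$, the moments approach a solution of the compressible Euler equations. A scheme that captures this limit with a step size $\tau$ independent of $\varepsilon$ is called *asymptotic-preserving* (AP) [19]. A stronger requirement is *uniform accuracy*, that is, an error bound $C\tau^p$ with $C$ independent of $\varepsilon$.

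Many high-order AP schemes have been designed for kinetic equations, including implicit-explicit (IMEX) methods [7, 10, 23] and exponential Runge–Kutta methods [11, 21]. Retaining positivity is much harder, because unconditionally positive Runge–Kutta and multistep methods are only first-order accurate [4]; see also [3]. First-order splitting [9] is positive and entropy dissipative. Second-order schemes with these properties were found by Hu, Shu and Zhang [17] and by Hu and Shu [14]. Gottlieb, Grant, Hu and Shu [12] reached third order with strong stability-preserving two-derivative IMEX methods.

The accuracy of these schemes is established in the regimes $\varepsilon=O(1)$ and $\varepsilon\to0$, and it may drop in between. High-order uniform accuracy has been proved for linear relaxation systems with suitably prepared data [15, 16] and for a class of dissipative differential equations [8]. For other models it has been observed numerically [2, 15]. The error estimate in [25] concerns (1.1) itself, but with $\varepsilon$ fixed. As far as we know, two questions have therefore remained open. Are there positive, entropy dissipative AP schemes of order higher than three? Can a high-order scheme be proved uniformly accurate for the nonlinear equation (1.1)?

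We answer both questions affirmatively. The starting point is an idea of Ju, Li and Qiao [20] for Allen–Cahn type equations. In their schemes the pointwise bound comes from the convex structure of an exponential integrator whose nonlinearity is evaluated at an admissible predicted state. A scalar factor, placed where it cannot harm that structure, is tied to the energy law. The two properties are then proved independently of each other.

For (1.1), we evaluate the Maxwellian at predicted moments and integrate along characteristics with positive weights. This gives positivity at any order, including in the velocity tails. The scalar factor acts only on the predicted moments and enforces the H-theorem. It is computed from two values of the entropy, so no modified entropy is needed. For smooth solutions with nonconstant moments, the scheme with index $q\ge3$ has error $O(\tau^q)$ uniformly in $\varepsilon\in(0,1]$. Without the condition on the moments we obtain the uniform order $(q-1)/2$ for $q\ge7$, which is still arbitrarily high.

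Several other ingredients have precedents. The integral solution and a Taylor expansion of the Maxwellian are used in gas-kinetic schemes [26]. Galerkin approximation in entropy variables goes back to [18], and scalar entropy corrections appear in [6, 24]. The decomposition in our stability lemma follows the spirit of [5, 13].

Section 2 contains the notation and the estimates for the continuous problem. In Section 3 we construct the schemes, prove entropy dissipation and positivity, and carry out the error analysis. Section 4 gives concluding remarks, and two technical proofs are placed in the appendices.

## 2. Maxwellians and some preliminaries

Let $D=\partial_t+v\cdot\nabla_x$, $S_th(x,v)=h(x-tv,v)$ and $w=(1+|v|^2)^{1/2}$. We denote the norm of $L^2(\mathbb T^d)$ by $\|\cdot\|$ and set

$$
\|h\|_{k,K}^2=\int w^{2K}\|h(\cdot,v)\|_{H^k}^2\,dv .
$$

The operator $S_t$ preserves these norms, the entropy, and $\int\langle mh\rangle dx$. We abbreviate $\nabla\cdot\langle vmh\rangle=\sum_i\partial_{x_i}\langle v_imh\rangle$. Since $d\le3$,

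$$
\|\langle mh\rangle\|_{H^k}+\|\langle vmh\rangle\|_{H^k}\le C\|h\|_{k,5}. \tag{2.1}
$$

For $k\ge2$, the space $H^k$ is an algebra embedded in $C^{k-2}$. We use the usual Moser estimates for products and compositions [22].

For $N\ge1$, let $\Pi$ be the projection onto the Fourier modes in $x$ of modulus at most $N$. Let $V_N$ be the corresponding space of $\mathbb R^{d+2}$-valued trigonometric polynomials. Then

$$
\|\Pi u\|_{H^{k+l}}\le CN^l\|u\|_{H^k},\qquad \|u-\Pi u\|_{H^k}\le CN^{-l}\|u\|_{H^{k+l}}. \tag{2.2}
$$

For $N=\infty$ we understand $\Pi=I$ and $V_N=L^2$.

Define the open convex sets

$$
\mathcal U=\{(\rho,J,E):\rho>0,\ 2\rho E>|J|^2\},\qquad \mathcal A=\{\alpha\in\mathbb R^{d+2}:\text{the last component of }\alpha\text{ is negative}\}.
$$

The map $\alpha\mapsto\langle me^{\alpha\cdot m}\rangle$ is a diffeomorphism from $\mathcal A$ onto $\mathcal U$. With $\eta(U)=\langle\Phi(M[U])\rangle$, one has the classical identities

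$$
M[U]=e^{\eta'(U)\cdot m},\qquad \eta''(U)=\langle m\otimes m\,M[U]\rangle^{-1}>0 .
$$

**Lemma 2.1.** *Let $h(v)\ge0$ satisfy $0<\langle w^2h\rangle<\infty$, and let $\alpha\in\mathcal A$. Then $\langle mh\rangle\in\mathcal U$ and*

$$
\langle\Phi(e^{\alpha\cdot m})\rangle\le\langle\Phi(h)\rangle+\alpha\cdot\langle m(e^{\alpha\cdot m}-h)\rangle .
$$

*In particular, $\eta(\langle mh\rangle)\le\langle\Phi(h)\rangle$.*

*Proof.* The first claim is the strict Cauchy–Schwarz inequality. The second is the tangent line inequality for $\Phi$ at $e^{\alpha\cdot m}$. For the last, take $\alpha=\eta'(\langle mh\rangle)$. ∎

Within a time step, we describe the solution by the exponential polynomials

$$
\mathcal E_j=\operatorname{span}\{s^ae^{-bs/\varepsilon}:\ a,b\in\mathbb N_0,\ a+b\le j\}.
$$

They satisfy $\mathcal E_j\mathcal E_l\subset\mathcal E_{j+l}$.

**Lemma 2.2.** *For $q\ge1$ and $\tau>0$, there are at most $(q+1)(q+2)/2$ nodes $s_i\in[0,\tau]$ and weights $b_i>0$ such that*

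$$
\sum_ib_i\varphi(s_i)=\frac1\varepsilon\int_0^\tau e^{-(\tau-s)/\varepsilon}\varphi(s)\,ds\qquad\forall\varphi\in\mathcal E_q .
$$

*In particular, $\sum_ib_i=1-e^{-\tau/\varepsilon}$ and $\sum_ib_i(\tau-s_i)\le\varepsilon$.*

*Proof.* The nonconstant basis functions define a compact curve in $\mathbb R^{\dim\mathcal E_q-1}$. Its weighted average lies in its convex hull, and Carathéodory's theorem gives the rule. For the last two statements take $\varphi=1$ and $\varphi=\tau-s$. ∎

We turn to the linearized equation. Let $U$ be a Lipschitz function on $[0,T]\times\mathbb T^d$ with values in a compact set $\mathcal K\subset\mathcal U$, and let $M=M[U]$. Define the projection $P=P(t)$ by

$$
Ph=(\beta\cdot m)M,\qquad \beta\in V_N,\qquad \Pi\langle mPh\rangle=\Pi\langle mh\rangle .
$$

The matrix $\langle m\otimes mM\rangle$ is uniformly positive definite. Hence $\beta$ is well defined and $\|\beta\|+\|Ph\|_{0,K}\le C\|\Pi\langle mh\rangle\|$.

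**Lemma 2.3.** *Let $K\ge5$. Suppose that*

$$
Dh=\frac1\varepsilon(Ph-h+Q)+G
$$

*on $[0,T]$, apart from finitely many times at which $h$ has jumps $J_l$. Then $\sup_t\|h\|_{0,K}\le C\Lambda$, where*

$$
\Lambda=\|h(0)\|_{0,K}+\sum_l\|J_l\|_{0,K}+\int_0^T\|G\|_{0,K}\,dt+N\sup_t\|Q\|_{0,K}+\frac1\varepsilon\int_0^T\|\Pi\langle mQ\rangle\|\,dt .
$$

*The constant depends only on $K$, $\mathcal K$, and upper bounds for $T$ and the Lipschitz constant of $U$. If $Q=0$, the value $N=\infty$ is allowed.*

*Proof.* Write $h=h_0+h_1+u$, where

$$
Dh_0=-\frac{h_0}\varepsilon+G,\qquad Dh_1=\frac{Q-h_1}\varepsilon,\qquad Du=\frac{Ph-u}\varepsilon ,
$$

and $h_0$ carries the initial value and the jumps. Integration along characteristics gives

$$
\sup_t\|h_0\|_{0,K}+\frac1\varepsilon\int_0^T\|h_0\|_{0,K}\,dt\le2\Lambda,\qquad \sup_t\|h_1\|_{0,K}\le\sup_t\|Q\|_{0,K}.
$$

The function $y=\Pi\langle mh_1\rangle$ solves $\varepsilon y'+y=\Pi\langle mQ\rangle-\varepsilon\nabla\cdot\langle vm\Pi h_1\rangle$ with $y(0)=0$. Using (2.1) and (2.2), we conclude that

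$$
\sup_t\|h_0+h_1\|_{0,K}+\frac1\varepsilon\int_0^T\|\Pi\langle m(h_0+h_1)\rangle\|\,dt\le C\Lambda . \tag{2.3}
$$

To estimate $u$, we introduce

$$
\omega=M+\varepsilon w^{-2K},\qquad (u,u')_\omega=\iint\frac{uu'}\omega\,dx\,dv ,
$$

and write $Pu=(\beta\cdot m)M$ and $u^\perp=u-Pu$. Since $M\le\omega\le Cw^{-2K}$, we have $\|Ph'\|_\omega\le C\|\Pi\langle mh'\rangle\|$ for any $h'$, and $\|\beta\|+\|\langle mu\rangle\|+\|u^\perp\|_\omega\le C\|u\|_\omega$. Differentiating $u^2/\omega$ along characteristics yields

$$
\frac12\frac d{dt}\|u\|_\omega^2=-\frac{\|u^\perp\|_\omega^2}\varepsilon-\frac{(u^\perp,Pu)_\omega}\varepsilon-\frac12\iint\frac{DM}\omega\,\frac{u^2}\omega+\frac{(P(h_0+h_1),u)_\omega}\varepsilon . \tag{2.4}
$$

Because $\beta\in V_N$ and $\Pi\langle mu^\perp\rangle=0$, we have $\iint u^\perp(\beta\cdot m)=0$. Therefore

$$
\frac{|(u^\perp,Pu)_\omega|}\varepsilon=\Big|\iint u^\perp(\beta\cdot m)\frac{w^{-2K}}\omega\Big|\le\frac C{\sqrt\varepsilon}\|u^\perp\|_\omega\|\beta\|\le\frac{\|u^\perp\|_\omega^2}{2\varepsilon}+C\|u\|_\omega^2 .
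$$

Next, $|DM|\le Cw^3M$, and $Cw^3M\le\frac14w^{-2K}$ outside a fixed ball in $v$. Thus $|DM|/\omega$ is bounded both by $C+1/(4\varepsilon)$ and by $Cw^3$. We use $u^2\le2(u^\perp)^2+2(Pu)^2$, with the first bound for $u^\perp$ and the second for $Pu$. This shows that the third term on the right of (2.4) is at most $\|u^\perp\|_\omega^2/(4\varepsilon)+C\|u\|_\omega^2$. Consequently,

$$
\frac d{dt}\|u\|_\omega^2\le C\|u\|_\omega^2+\frac C\varepsilon\|\Pi\langle m(h_0+h_1)\rangle\|\,\|u\|_\omega .
$$

Gronwall's inequality and (2.3) give $\|u\|_\omega\le C\Lambda$, and hence $\|Ph\|_{0,K}\le C\Lambda$. Finally, the equation for $u$ implies $\|u\|_{0,K}\le\sup_t\|Ph\|_{0,K}$. ∎

We call $f^0\ge0$ a *smooth datum* if $\langle f^0\rangle>0$ on $\mathbb T^d$ and $\|f^0\|_{k,K}<\infty$ for all $k$ and $K$. The error analysis takes place on any interval $[0,T]$ on which the moments of the exact solution satisfy

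$$
U(t,x)\in\mathcal K,\qquad \|U(t)\|_{H^3}\le C_0, \tag{2.5}
$$

with $\mathcal K\subset\mathcal U$ compact. The next lemma is proved in Appendix A.

**Lemma 2.4.** *Let $f^0$ be a smooth datum.*

(i) *There exist $T>0$, $\mathcal K$ and $C_0$ such that (1.1) has a solution satisfying (2.5) for every $\varepsilon\in(0,1]$.*

(ii) *Whenever (2.5) holds on $[0,T]$, we have for all $k$ and $K$*

$$
\|U\|_{H^k}+\|\partial_tU\|_{H^k}+\|f\|_{k,K}\le C,\qquad \|M[U]-f\|_{1,5}\le C(\varepsilon+e^{-t/\varepsilon}),
$$

*where $C$ depends only on $k,K,f^0,T,\mathcal K$ and $C_0$.*

## 3. Scalar-corrected exponential integrator schemes

Let $t_n=n\tau$. For (1.1), the variation-of-constants formula is

$$
f(t_n+s)=e^{-s/\varepsilon}S_sf(t_n)+\frac1\varepsilon\int_0^se^{-(s-r)/\varepsilon}S_{s-r}M[U(t_n+r)]\,dr . \tag{3.1}
$$

Its right-hand side is a convex combination. High-order interpolation of $M[U]$ would destroy this feature, so we approximate the argument $U$ instead.

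Let $\mathcal F$ be the set of nonzero functions $h\ge0$ with $H(h)<\infty$ and $\iint w^kh<\infty$ for all $k$. It contains every smooth datum.

### 3.1. Construction of the schemes

Fix integers $q,N\ge1$. Suppose that $f^n\in\mathcal F$ is given, and put $U^n=\langle mf^n\rangle$.

*Prediction.* We seek a Maxwellian $e^{\alpha\cdot m}$ with $\alpha(s)\in V_N$ that satisfies the conservation laws in the Galerkin sense, and we expand it in powers of the transport operator. The expansion starts from

$$
\alpha_0=\Pi\eta'(\Pi U^n),\qquad M_0=e^{\alpha_0\cdot m},\qquad F_0(s)=e^{-s/\varepsilon}\Pi f^n+(1-e^{-s/\varepsilon})\Pi M_0 .
$$

This requires that $\Pi U^n$ take values in $\mathcal U$ and $\alpha_0$ in $\mathcal A$. The operator $B\beta=\Pi(\langle m\otimes mM_0\rangle\beta)$ is then symmetric positive definite on $V_N$. For $j=1,\dots,q$ and $s\in[0,\tau]$, define successively

$$
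\begin{aligned}
R_j&=\frac1j\sum_{l=1}^{j-1}l\,(\alpha_l\cdot m)M_{j-l},\\
B\alpha_j(s)&=\delta_{j1}\Pi\big(U^n-\langle mM_0\rangle\big)-\Pi\langle mR_j(s)\rangle-\int_0^s\nabla\cdot\langle vmF_{j-1}(r)\rangle\,dr,\\
M_j&=(\alpha_j\cdot m)M_0+R_j,\\
F_j(s)&=\int_0^se^{-(s-r)/\varepsilon}\Big(\frac1\varepsilon\Pi M_j-v\cdot\nabla_xF_{j-1}\Big)(r)\,dr .
\end{aligned} \tag{3.2}
$$

By induction, as functions of $s$, both $\alpha_j$ and $M_j$ belong to $\mathcal E_j$, and $F_j$ belongs to $\mathcal E_j+\operatorname{span}\{s^je^{-s/\varepsilon}\}$. All time integrals are thus elementary. The recursion consists of a number of linear systems depending only on $q$, all with the same matrix $B$.

The predicted moments are $\widehat U(s)=\sum_{j=0}^q\langle mM_j(s)\rangle$. Summing the second line of (3.2) gives the conservation form

$$
\Pi\widehat U(s)=\Pi U^n-\sum_{j=0}^{q-1}\int_0^s\nabla\cdot\langle vmF_j(r)\rangle\,dr . \tag{3.3}
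$$

Take $s_i$ and $b_i$ from Lemma 2.2. We call the prediction *admissible* if it is defined and every $\widehat U(s_i)$ takes values in $\mathcal U$.

*Scalar factor.* As a safe state we use the slightly smoothed moments of free streaming,

$$
W(s)=\langle m\,e^{\tau^2\Delta_x}S_sf^n\rangle .
$$

The heat kernel on $\mathbb T^d$ is smooth and positive. By Lemma 2.1 and Jensen's inequality, $W(s)$ is therefore smooth, takes values in $\mathcal U$, and satisfies

$$
\int\eta(W(s))\,dx\le H(f^n). \tag{3.4}
$$

For an admissible prediction and $g\in[0,1]$, set

$$
U_g(s)=(1-g)W(s)+g\widehat U(s),\qquad \Psi(g)=\sum_i\bar b_i\int\eta(U_g(s_i))\,dx-H(f^n),
$$

where $\bar b_i=b_i/(1-e^{-\tau/\varepsilon})$. Define

$$
g_n=\begin{cases}1,&\Psi(1)\le0,\\[2pt] 1-\dfrac{\Psi(1)}{2\big(\Psi(1)-\Psi(\frac12)\big)},&\Psi(\tfrac12)<0<\Psi(1),\\[8pt] 0,&\text{otherwise.}\end{cases} \tag{3.5}
$$

If the prediction is not admissible, we take $g_n=0$, so that $U_{g_n}=W$.

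*Update.* The scalar-corrected exponential integrator with index $q$, denoted by SEI$q$, is

$$
f^{n+1}=e^{-\tau/\varepsilon}S_\tau f^n+\sum_ib_i\,S_{\tau-s_i}M[U_{g_n}(s_i)] . \tag{3.6}
$$

No nonlinear equation is solved in any part of the step.

### 3.2. Entropy dissipation and positivity

The following two results hold without any relation among $\tau$, $\varepsilon$ and $N$, and without smoothness of the data.

**Theorem 3.1 (Entropy dissipation of SEI$q$).** *If $f^n\in\mathcal F$, then $H(f^{n+1})\le H(f^n)$.*

*Proof.* The function $\Psi$ is convex, and $\Psi(0)\le0$ by (3.4). In the second case of (3.5), $g_n\in(\frac12,1)$ is the zero of the chord of $\Psi$ over $[\frac12,1]$. Hence $\Psi(g_n)\le0$ in all cases. Since (3.6) is a convex combination and $S_t$ preserves $H$,

$$
H(f^{n+1})\le e^{-\tau/\varepsilon}H(f^n)+\sum_ib_i\int\eta(U_{g_n}(s_i))\,dx=H(f^n)+(1-e^{-\tau/\varepsilon})\Psi(g_n).\qquad∎
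$$

**Theorem 3.2 (Positivity and conservation of SEI$q$).** *If $f^0\in\mathcal F$, then the scheme is well defined for all $n$, and*

$$
f^{n+1}\in\mathcal F,\qquad f^{n+1}>0,\qquad \iint mf^{n+1}\,dx\,dv=\iint mf^0\,dx\,dv .
$$

*Proof.* Let $f^n\in\mathcal F$. Each $U_{g_n}(s_i)$ is continuous with values in the convex set $\mathcal U$. The Maxwellians in (3.6) are thus positive and have all moments. Together with $b_i>0$ and Theorem 3.1, this gives the first two claims. By (3.3) and the definition of $W$, both $\widehat U(s)$ and $W(s)$ have the integral $\int U^n dx$. The same is true of $U_{g_n}(s)$, because $g_n$ does not depend on $x$. The coefficients in (3.6) sum to one, which proves the third claim. ∎

**Remark 3.1.** These proofs use only that $S_t$ preserves positivity, preserves $\int h\,dx$ for each $v$, and does not increase $H$. In (3.6) and in $W$, it may be replaced by any transport solver with these properties.

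### 3.3. Temporal error analysis

Let $f^0$ be a smooth datum, and let the exact solution $f$ satisfy (2.5). We write $M=M[U]$ and $a=\eta'(U)$, and we measure errors in the norm $\|\cdot\|_*=\|\cdot\|_{0,q+5}$. The best rate is obtained when

$$
\|\nabla U(t)\|\ge c_0>0,\qquad 0\le t\le T. \tag{3.7}
$$

By Lemma 2.4, this holds on an interval independent of $\varepsilon$ whenever $\langle mf^0\rangle$ is not constant. Put $p=q$ if (3.7) is assumed and $p=(q-1)/2$ otherwise. Throughout this subsection,

$$
p\ge3,\qquad N=\lceil\tau^{-\gamma}\rceil,\qquad 0<\gamma<\frac{p-1}{q+5}. \tag{3.8}
$$

In particular, $N\tau\to0$ as $\tau\to0$. By (2.2) and Lemma 2.4, the projection errors of $f$ and $a$ are smaller than any power of $\tau$. Constants and smallness conditions on $\tau$ may depend on $f^0,T,\mathcal K,C_0,c_0,q,\gamma$, but never on $\varepsilon$ or $n$.

Fix $p_0$ with $\max\{2,\,1+\gamma(q+5)\}<p_0<p$. We first study a step with $t_{n+1}\le T$ under the hypothesis

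$$
\|f^n-f(t_n)\|_*\le\tau^{p_0}. \tag{3.9}
$$

For this step, let $\alpha=\sum_{j=0}^q\alpha_j$ and $\widetilde M=e^{\alpha\cdot m}$, and define

$$
\widetilde f(s)=e^{-s/\varepsilon}S_sf^n+\frac1\varepsilon\int_0^se^{-(s-r)/\varepsilon}S_{s-r}\widetilde M(r)\,dr,\qquad \zeta=\Pi\langle m(\widetilde M-\widetilde f)\rangle . \tag{3.10}
$$

The next lemma bounds the truncation errors. Its proof is in Appendix B.

**Lemma 3.3.** *Assume (3.9) and let $\tau$ be small. Then the prediction is defined, and for $0\le s\le\tau$,*

$$
\|\alpha(s)-a(t_n+s)\|_{H^2}\le C\tau,\qquad \|\widehat U(s)-\langle m\widetilde M(s)\rangle\|_{H^2}\le C\tau^{q+1},\qquad \|\partial_s\widehat U(s)\|\le C. \tag{3.11}
$$

*Moreover,*

$$
\sup_s\|\zeta(s)\|+\frac1\varepsilon\int_0^\tau\|\zeta(s)\|\,ds\le C\tau^{q+1}, \tag{3.12}
$$

$$
\Big\|\widetilde f(\tau)-e^{-\tau/\varepsilon}S_\tau f^n-\sum_ib_iS_{\tau-s_i}\widetilde M(s_i)\Big\|_*\le C\tau^{q+1}. \tag{3.13}
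$$

We now show that the scalar factor does not spoil the accuracy. This needs care in the fluid regime, where the exact solution dissipates almost no entropy. Let

$$
\theta_n^2=\sum_i\bar b_i\|\widehat U(s_i)-W(s_i)\|^2 .
$$

**Corollary 3.4.** *Assume (3.9) and let $\tau$ be small. Then the prediction is admissible, and*

$$
\|f^{n+1}-\widetilde f(\tau)\|_*\le C\tau^{q+1}+C(1-g_n)\theta_n,\qquad (1-g_n)\theta_n\le C\tau^{(q+1)/2}. \tag{3.14}
$$

*If (3.7) holds, then also $1-g_n\le C\tau^{q-1}$.*

*Proof.* For $\tau^2/2\le r\le\tau^2$, put $W_r(s)=\langle me^{r\Delta_x}S_sf^n\rangle$. The smoothing property of the heat semigroup and (3.9) give

$$
\|W_r(s)-U(t_n)\|_{H^2}\le C(\tau+\tau^{p_0-2}). \tag{3.15}
$$

By (3.11) and (3.15), the functions $W_r$, $\widehat U$ and $\langle m\widetilde M\rangle$ take values in a fixed compact convex subset of $\mathcal U$. So the prediction is admissible. On this set $\eta$ is Lipschitz and uniformly convex, and $M[\cdot]$ is Lipschitz with a Gaussian weight. The first bound in (3.14) then follows from (3.6), (3.11) and (3.13).

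Next we bound $\Psi(1)$. Set

$$
y(s)=H(\widetilde M(s))-H(f^n),\qquad z(s)=\frac1\varepsilon\int_0^se^{-(s-r)/\varepsilon}y(r)\,dr .
$$

Jensen's inequality applied to (3.10) gives $H(\widetilde f)\le H(f^n)+z$. Since $\alpha\in V_N$, Lemma 2.1 gives $H(\widetilde M)\le H(\widetilde f)+\int\alpha\cdot\zeta\,dx$. Hence

$$
y\le z+C\|\zeta\|,\qquad z'=\frac{y-z}\varepsilon\le\frac C\varepsilon\|\zeta\| .
$$

By (3.12), $y\le C\tau^{q+1}$. With (3.11) we obtain $\Psi(1)\le C\tau^{q+1}$.

If $\Psi(1)\le0$, then $g_n=1$ and there is nothing more to prove. Let $\Psi(1)>0$. Uniform convexity gives, for some $c>0$,

$$
\Psi(\tfrac12)\le\tfrac12\Psi(1)-\Gamma,\qquad \Gamma:=c\,\theta_n^2-\tfrac12\Psi(0)\ge c\,\theta_n^2 .
$$

In the second case of (3.5), we have $\Psi(1)-\Psi(\frac12)\ge\Gamma$. In the third case, $\Psi(\frac12)\ge0$ and so $\Gamma\le\frac12\Psi(1)$. In both cases,

$$
(1-g_n)\Gamma\le\tfrac12\Psi(1)\le C\tau^{q+1}. \tag{3.16}
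$$

Since $(1-g_n)^2\le1-g_n$, this proves the second bound in (3.14).

Finally, under (3.7) the estimate (3.15) yields

$$
\frac d{dr}\int\eta(W_r)\,dx=-\sum_{l=1}^d\int\partial_{x_l}W_r\cdot\eta''(W_r)\,\partial_{x_l}W_r\,dx\le-c'
$$

for some $c'>0$. As in (3.4), $\int\eta(W_{\tau^2/2})\,dx\le H(f^n)$. Thus $\Psi(0)\le-c'\tau^2/2$ and $\Gamma\ge c'\tau^2/4$, and (3.16) gives the last assertion. ∎

**Theorem 3.5 (Uniform temporal error estimate of SEI$q$).** *Let $f^0$ be a smooth datum and assume (3.8), where $p=q$ under (3.7) and $p=(q-1)/2$ otherwise. There are $C,\tau_0>0$, independent of $\varepsilon$, such that for every $\varepsilon\in(0,1]$ for which (2.5) holds and every $\tau\le\tau_0$,*

$$
\|f^n-f(t_n)\|_*\le C\tau^p,\qquad 0\le n\le\lfloor T/\tau\rfloor .
$$

*Proof.* We argue by induction. Suppose that (3.9) holds for the indices $0,\dots,n$ and that $t_{n+1}\le T$. On each $[t_l,t_{l+1})$ with $l\le n$, regard the functions $\alpha,\widetilde M,\widetilde f,\zeta$ of that step as functions of $t=t_l+s$. Set $e=\widetilde f-f$ there, and let $e(t_{n+1})=f^{n+1}-f(t_{n+1})$. Then $e(0)=0$, and $e$ jumps at $t_{l+1}$ by $J_l=f^{l+1}-\widetilde f(t_{l+1}^-)$. Put

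$$
\bar e=\sup_{0\le t\le t_{n+1}}\|e(t)\|_*<\infty .
$$

With $P$ built from the exact moments, the error equation is

$$
De=\frac1\varepsilon(Pe-e+Q),\qquad Q=\widetilde M-M-Pe,\qquad \Pi\langle mQ\rangle=\zeta .
$$

We first estimate $Q$. Let $\beta=\alpha-\Pi a\in V_N$, and write $\widetilde M-M=(\beta\cdot m)M+Q_1$. By (3.11), $\|\alpha-a\|_{L^\infty}\le C\tau$. Taylor's formula therefore gives

$$
\|Q_1\|_*\le C\tau\|\alpha-a\|+C\|a-\Pi a\|\le C\tau\|\beta\|+C\tau^{q+1}.
$$

Applying $P$ and $I-P$ to the definition of $Q$, we find

$$
(\beta\cdot m)M=Pe+PQ-PQ_1,\qquad Q=PQ+(I-P)Q_1 .
$$

Also $\|PQ\|_*\le C\|\zeta\|\le C\tau^{q+1}$. For small $\tau$ it follows that

$$
\|\alpha-a\|\le C(\bar e+\tau^{q+1}),\qquad \|Q\|_*\le C(\tau\bar e+\tau^{q+1}). \tag{3.17}
$$

We sum (3.12) over the steps and apply Lemma 2.3 to obtain

$$
\bar e\le C\Big(\sum_{l\le n}\|J_l\|_*+N\tau\,\bar e+\tau^q\Big). \tag{3.18}
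$$

It remains to sum the jumps. Without (3.7), Corollary 3.4 gives $\sum_l\|J_l\|_*\le C\tau^{(q-1)/2}$ directly. Under (3.7), we decompose, in the step starting at $t_l$,

$$
\widehat U(s)-W(s)=\big[\widehat U(s)-U(t_l+s)\big]+\big[U(t_l+s)-\langle mS_sf(t_l)\rangle\big]+\big[\langle mS_sf(t_l)\rangle-W(s)\big].
$$

By (3.11), (3.17) and Lemma 2.4, the first and third brackets have $L^2$ norm at most $C(\bar e+\tau^2)$. Since $\langle m(M-f)\rangle=0$, the second bracket equals

$$
\frac1\varepsilon\int_0^s\big\langle m(S_{s-r}-I)(M-f)(t_l+r)\big\rangle\,dr .
$$

By (2.1) and Lemma 2.4, its norm is at most $C\tau\int_{t_l}^{t_{l+1}}(1+\varepsilon^{-1}e^{-t/\varepsilon})\,dt$. Hence $\sum_l\theta_l\le C(\tau+\bar e/\tau)$, and Corollary 3.4 yields

$$
\sum_l\|J_l\|_*\le C\tau^q+C\tau^{q-1}\sum_l\theta_l\le C\tau^q+C\tau^{q-2}\bar e .
$$

Since $q\ge3$, in both cases (3.18) becomes $\bar e\le C\tau^p+CN\tau\,\bar e$. For small $\tau$ we conclude that $\bar e\le2C\tau^p\le\tau^{p_0}$. This proves (3.9) for $n+1$, together with the asserted bound. ∎

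**Corollary 3.6 (AP property of SEI$q$).** *Under the assumptions of Theorem 3.5,*

$$
\|f^{n+1}-M[U_{g_n}(\tau)]\|_*\le C(\varepsilon+e^{-\tau/\varepsilon}),\qquad t_{n+1}\le T .
$$

*Moreover, let $U^E:[0,T]\times\mathbb T^d\to\mathcal U$ be a smooth solution of the Euler equations $\partial_tU^E+\nabla\cdot\langle vmM[U^E]\rangle=0$ with $U^E(0)=\langle mf^0\rangle$. Then, with $C$ also depending on $U^E$,*

$$
\|\langle mf^n\rangle-U^E(t_n)\|\le C(\tau^p+\varepsilon).
$$

*Proof.* By (3.9), (3.11) and (3.15), the first derivatives of $U_{g_n}(s)$ in $s$ and $x$ are bounded in $L^2$. So $s\mapsto S_{\tau-s}M[U_{g_n}(s)]$ is uniformly Lipschitz in $\|\cdot\|_*$. The first claim follows from (3.6) and $\sum_ib_i(\tau-s_i)\le\varepsilon$.

The exact moments solve the Euler equations with the source $\nabla\cdot\langle vm(M-f)\rangle$. By Lemma 2.4, its norm in $L^1(0,T;L^2)$ is $O(\varepsilon)$. The $L^2$ estimate for $U-U^E$ with the symmetrizer $\eta''(U^E)$ gives $\|U-U^E\|\le C\varepsilon$. Theorem 3.5 completes the proof. ∎

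## 4. Concluding remarks

We have constructed linear schemes of every order for the stiff BGK equation that are unconditionally positive, conservative and entropy dissipative. Their accuracy is uniform across the kinetic, intermediate and fluid regimes, also in the presence of an initial layer. As in [20], the pointwise property comes from the exponential integrator, and a scalar factor serves the integral inequality. Predicting the Maxwellian through its entropy variables makes the entropy excess as small as the truncation error, which is why the factor retains high order.

The results concern the time discretization of the periodic problem with constant collision frequency. Free streaming and velocity integrals are treated exactly, and no computations are reported. We do not claim that the range of $\gamma$ in (3.8), or the order obtained without (3.7), is sharp. Fully discrete error estimates, variable collision frequencies and the Boltzmann collision operator require further work.

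## Appendix A. Proof of Lemma 2.4

For fixed $\varepsilon$, the contraction principle applied to (3.1) gives a unique local solution in $\|\cdot\|_{3,5}$. It can be continued as long as $U$ stays bounded in $H^3$ with values in a compact subset of $\mathcal U$. The Moser estimate $\|M[U]\|_{k,K}\le C(1+\|U\|_{H^k})$ and Gronwall's inequality show that all norms $\|f\|_{k,K}$ remain finite. Formula (3.1) also gives, with $C$ independent of $\varepsilon$,

$$
\|f(t)\|_{k,K}\le C\Big(1+\sup_{r\le t}\|U(r)\|_{H^k}\Big). \tag{A.1}
$$

Assume (2.5). By (A.1) and $\partial_tU=-\nabla\cdot\langle vmf\rangle$, the function $Z=(\partial_tU,\nabla U)$ is bounded in $H^2\subset L^\infty$. Hence Lemma 2.3 applies with $N=\infty$ and a constant independent of $\varepsilon$. In this case $Ph=M'[U]\langle mh\rangle$.

For a multi-index $\mu$ with $|\mu|=k\ge4$, set

$$
Y=\partial_x^\mu M[U]-M'[U]\partial_x^\mu U,\qquad h=\partial_x^\mu f-Y .
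$$

Then $\langle mY\rangle=0$ and $\langle mh\rangle=\partial_x^\mu U$, and differentiating (1.1) gives

$$
Dh=\frac1\varepsilon(Ph-h)-DY .
$$

Every term of $Y$ contains at least two differentiated factors $U$. Thus $DY$ is a sum of products $\partial_x^{\nu_1}Z\cdots\partial_x^{\nu_l}Z$ with $\sum_i|\nu_i|\le k-1$, whose coefficients are bounded by a Gaussian in $v$. The Moser product estimate gives

$$
\|DY\|_{0,5}\le C\|Z\|_{H^{k-1}}\le C\|f\|_{k,5}.
$$

Lemma 2.3 and (A.1) now yield

$$
\|U(t)\|_{H^k}\le C+C\int_0^t\sup_{r\le t'}\|U(r)\|_{H^k}\,dt' .
$$

Gronwall's inequality and (A.1) prove the first bound in (ii). The second follows by integrating $(D+\varepsilon^{-1})(M[U]-f)=DM[U]$, whose right-hand side is bounded in $\|\cdot\|_{1,5}$.

For (i), let $\mathcal K\subset\mathcal U$ be a compact neighborhood of the range of $U(0)$, and let $C_0=\|U(0)\|_{H^3}+1$. Let $T_\varepsilon\le1$ be the maximal time up to which (2.5) holds. By (ii), $\|\partial_tU\|_{H^3}\le C$ on $[0,T_\varepsilon]$, with $C$ independent of $\varepsilon$. So $\|U(t)-U(0)\|_{H^3}\le Ct$, and $T_\varepsilon$ has a positive lower bound independent of $\varepsilon$. ∎

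## Appendix B. Proof of Lemma 3.3

Put $\sigma=q+3$ and $K=q+5$. For functions of $s\in[0,\tau]$, let

$$
[u]_k=\sup_s\big(\|u\|_{H^k}+\tau\|\partial_su\|_{H^k}\big),
$$

and define $[h]_{k,L}$ in the same way from $\|\cdot\|_{k,L}$. For $k\ge2$ we have $[uu']_k\le C[u]_k[u']_k$. Below, $L$ denotes an arbitrary fixed weight exponent.

*Step 1: the leading term.* Since $N^{q+5}\tau^{p_0}\le C\tau$, the estimates (2.2) and (3.9) give $\|\Pi f^n-f(t_n)\|_{q+5,K}\le C\tau$. Hence, for small $\tau$, the function $\alpha_0$ is defined and takes values in a fixed compact subset of $\mathcal A$. Moreover,

$$
\|\alpha_0-a(t_n)\|_{H^{q+5}}+\|\Pi(U^n-\langle mM_0\rangle)\|_{H^{q+5}}\le C\tau,\qquad \|M_0\|_{\sigma,L}+\|F_0\|_{\sigma,K}\le C. \tag{B.1}
$$

The matrix $G_0=\langle m\otimes mM_0\rangle$ is uniformly positive definite and bounded in $C^\sigma$. Thus $B^{-1}$ is bounded in $L^2$. For $\beta\in V_N$,

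$$
B\partial_x^\mu\beta=\partial_x^\mu B\beta-\Pi\big(\partial_x^\mu(G_0\beta)-G_0\partial_x^\mu\beta\big),
$$

and the last term contains only lower derivatives of $\beta$. By induction, $B^{-1}$ is bounded in $H^k$ for $k\le\sigma$, uniformly in $N$.

*Step 2: the higher terms.* We claim that for $0\le j\le q$,

$$
[\alpha_j]_{\sigma-j}+[M_j]_{\sigma-j,L}+\sup_s\|F_j\|_{\sigma-j,K-j}\le C\tau^j. \tag{B.2}
$$

The case $j=0$ is (B.1). Suppose the claim holds for indices below $j$. The product estimate gives $[R_j]_{\sigma-j,L}\le C\tau^j$. By (2.1), the integrand in the second line of (3.2) is $O(\tau^{j-1})$ in $H^{\sigma-j}$. Together with Step 1, this bounds $\alpha_j$ and then $M_j$. The bound for $F_j$ follows from $\int_0^se^{-(s-r)/\varepsilon}dr\le\min\{\varepsilon,\tau\}$.

The first and third estimates in (3.11) follow from (B.1), (B.2) and Lemma 2.4.

*Step 3: the remainders.* For $\lambda\in[0,1]$, define $\alpha^\lambda=\sum_{j\le q}\lambda^j\alpha_j$ and $M^\lambda=e^{\alpha^\lambda\cdot m}$, and let

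$$
F^\lambda(s)=e^{-s/\varepsilon}S_{\lambda s}\Pi f^n+\frac1\varepsilon\int_0^se^{-(s-r)/\varepsilon}S_{\lambda(s-r)}\Pi M^\lambda(r)\,dr .
$$

At $\lambda=1$ these functions are $\alpha$, $\widetilde M$ and $\Pi\widetilde f$. They satisfy

$$
\partial_\lambda M^\lambda=(\partial_\lambda\alpha^\lambda\cdot m)M^\lambda,\qquad \partial_sF^\lambda+\lambda v\cdot\nabla_xF^\lambda=\frac1\varepsilon(\Pi M^\lambda-F^\lambda).
$$

Comparison with (3.2) shows that the Taylor coefficients of $M^\lambda$ and $F^\lambda$ at $\lambda=0$ are $M_j$ and $F_j$ for $j\le q$.

For $l\le j$, the inverse inequality and (B.2) give $[\alpha_j]_{\sigma-l}\le CN^{j-l}\tau^j\le C\tau^l$. Hence $[\partial_\lambda^l\alpha^\lambda]_{\sigma-l}\le C\tau^l$ for $l\le q+1$. Also $\|\alpha^\lambda-\alpha_0\|_{L^\infty}\le C\tau$, so $\alpha^\lambda$ stays in a compact subset of $\mathcal A$. Since $\sigma-l\ge2$, the chain rule and the product estimate yield

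$$
[\partial_\lambda^lM^\lambda]_{\sigma-l,L}\le C\tau^l,\qquad 0\le l\le q+1 .
$$

Next, $\partial_\lambda S_{\lambda r}=-r\,v\cdot\nabla_xS_{\lambda r}$. For $r\le\tau$, each such differentiation gains a factor $\tau$ and costs one derivative and one power of $w$. Leibniz's rule therefore gives

$$
\|\partial_\lambda^qF^\lambda(s)\|_{3,5}\le C\tau^q,\qquad \big\|\partial_\lambda^{q+1}\big(S_{\lambda(\tau-s)}M^\lambda(s)\big)\big\|_*\le C\tau^{q+1}. \tag{B.3}
$$

By Taylor's theorem in $\lambda$,

$$
\Big[\widetilde M-\sum_{j=0}^qM_j\Big]_{2,5}\le C\tau^{q+1},\qquad \Big\|\Pi\widetilde f-\sum_{j=0}^{q-1}F_j\Big\|_{3,5}\le C\tau^q. \tag{B.4}
$$

The first inequality gives the remaining estimate in (3.11).

*Step 4: conclusion.* Taking moments of the equation for $\widetilde f$, we have

$$
\zeta'+\frac\zeta\varepsilon=\Pi\langle m\,\partial_s\widetilde M\rangle+\nabla\cdot\langle vm\Pi\widetilde f\rangle,\qquad \zeta(0)=\Pi\langle m\widetilde M(0)\rangle-\Pi U^n .
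$$

By (3.3) and (B.4), the two right-hand sides are $O(\tau^q)$ and $O(\tau^{q+1})$ in $L^2$, respectively. Thus

$$
\|\zeta(s)\|\le C\tau^{q+1}e^{-s/\varepsilon}+C\tau^q\min\{\varepsilon,\tau\},
$$

which implies (3.12).

Finally, the $j$th Taylor coefficient in $\lambda$ of $S_{\lambda(\tau-s)}M^\lambda(s)$ is

$$
\sum_{l=0}^j\frac{(s-\tau)^l}{l!}(v\cdot\nabla_x)^lM_{j-l}(s).
$$

As a function of $s$ it belongs to $\mathcal E_j$. The rule of Lemma 2.2 therefore integrates the Taylor polynomial of degree $q$ exactly. The remainder is $O(\tau^{q+1})$ by (B.3), and both the rule and the integral have positive weights of total mass at most one. This proves (3.13). ∎
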